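\documentclass[11pt]{article}

\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\smax}{s_{\max}}
\newcommand{\pmax}{p_{\max}}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Pro}[Lem]{Proposition}
\newtheorem{Claim}[Lem]{Claim}

\title{Global convergence to the splay state in populations of integrate-and-fire neurons with exponentially decaying inhibition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The time course of the synapses largely decides whether a population of spiking neurons fires in unison or asynchronously. For all-to-all coupled leaky integrate-and-fire neurons, the global dynamics is well understood when the pulses are instantaneous. When they have positive duration, the theory for arbitrary population sizes has essentially been limited to linear stability. Here, we solve the global problem for inhibitory synapses with exponential decay, either current-based or conductance-based. For every population size, coupling strength and decay rate, we prove that every trajectory whose membrane potentials are pairwise distinct converges exponentially fast to the splay state, the unique periodic orbit in which the neurons fire in turn at equal intervals. The proof rests on a Lyapunov function built from the gaps between the potentials. We also prove the convergence to the asynchronous state in the transport equation that governs infinite populations, again with no restriction on the strength of the inhibition.
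\end{abstract}

\section{Introduction}
Since Peskin's model of the cardiac pacemaker \cite{P75}, populations of leaky integrate-and-fire (LIF) oscillators have been a standard setting for the study of collective rhythms in Biology. The potential of each unit relaxes towards a value above a threshold. When it reaches the threshold, it is reset and a pulse is sent to the population. The basic problem is to determine which firing pattern emerges from an arbitrary initial condition.

For identical units coupled all-to-all by {\sl instantaneous} pulses, this problem has a satisfactory answer. Mirollo and Strogatz proved that excitation synchronizes almost every trajectory \cite{MS90}. In the opposite regime, the map between consecutive firings is a contraction and the units end up firing in turn \cite{MS08,MHMS10}. The corresponding periodic orbit is called the {\sl splay state}. A similar dichotomy holds for infinite populations \cite{MS13,CDRZ24}. With diffusive noise, and still for instantaneous coupling, global relaxation of the mean-field equation has recently been obtained for every inhibitory strength \cite{B26}.

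Synaptic currents, however, last for a time that is comparable to the membrane time constant, and their shape changes the phenomenology. A finite rise time can exchange the roles of excitation and inhibition \cite{vVAE94,HMM95}, and it can generate quasi-periodic regimes of partial synchrony \cite{vV96}. The simplest model with pulses of positive duration is the {\sl exponential synapse}, in which each spike increments a common variable that otherwise decays at a constant rate, see e.g.\ \cite{TMS93,OTP14,NC26}.

The stability of asynchronous firing for such pulses has been studied since the works of Abbott and van Vreeswijk \cite{AvV93} and of Treves \cite{T93}, who derived the eigenvalue equation for infinite populations (see also \cite{L04} for conductance-based inhibition). In finite populations, the linear stability of phase-locked states has been analysed in \cite{C98,BC00}. The Floquet spectrum of the splay state has been obtained by numerics and by expansions in the inverse population size \cite{ZLPT07,CPT09,OPT12}; we refer to \cite{OTP14} for an overview that includes exponential pulses. These results are local. They do not exclude the coexistence of the splay state with other periodic, quasi-periodic or chaotic attractors. Moreover, the splay state is only weakly attracting, with eigenvalues that accumulate on the imaginary axis as the population grows. To our knowledge, its basin has not been determined for arbitrary population sizes, and even its local stability has not been proved for all values of the parameters.

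This paper settles the question for inhibitory exponential synapses. We prove that the splay state is exponentially stable, and that it attracts every trajectory in which no two neurons have the same potential. Neurons with equal potentials never separate, so this is the largest basin that the symmetry of the system allows. The result holds for every number of neurons, suprathreshold drive, coupling strength and synaptic decay rate. It applies to synaptic currents, and also to synaptic conductances with any reversal potential below the threshold.

In Section \ref{S-MODEL}, we define the model and we reduce it to a firing map. The main result (Theorem \ref{MAIN}) is stated and proved in Section \ref{S-SPLAY}. Its proof combines an exact balance law for the gaps between the potentials with a comparison principle (Proposition \ref{COMPARE}) that accounts for the memory of the synapse. Section \ref{S-MF} contains the analogous statement for infinite populations (Theorem \ref{MEANFIELD}). Two inequalities about weighted means are proved in Appendix \ref{A-MEANS}.

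\section{The model and its elementary properties}\label{S-MODEL}
\subsection{Equations of the dynamics}
The state of a population of $N\geq 2$ neurons consists of the potentials $v_1,\cdots,v_N\in(-\infty,1)$ and of the synaptic variable $s\geq 0$. Let
\[
b(s,v):=a-v-(g+\kappa v)s.
\]
The trajectories are right continuous and they obey the following equations and jump rules
\begin{align}
&\dot v_i=b(s,v_i), && v_i(t)=0\quad\text{if}\quad v_i(t^-)=1,\label{EQV}\\
&\dot s=-\alpha s, && s(t)=s(t^-)+\#\{i\ :\ v_i(t^-)=1\}.\label{EQS}
\end{align}
The jumps are called {\bf firings}. As in \cite{AvV93,OTP14}, all neurons receive the same input, including the one that has fired. Our only assumptions, which are in force throughout the paper, are
\begin{equation}
a>1,\quad \alpha>0,\quad \kappa\geq 0\quad\text{and}\quad g+\kappa>0.
\label{PARAM}
\end{equation}
The first one means that an isolated neuron oscillates. The last one means that the synapse is inhibitory at the threshold.

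In terms of the usual mean field $\mathcal E=\alpha s/N$ and of a coupling strength $g_0>0$, the {\bf current-based} model $\dot v_i=a-v_i-g_0\mathcal E$ corresponds to $\kappa=0$ and $g=\alpha g_0/N$. The {\bf conductance-based} model $\dot v_i=a-v_i-g_0\mathcal E\,(v_i-v_{\rm rev})$ corresponds to $\kappa=\alpha g_0/N$ and $g=-\kappa v_{\rm rev}$. In that case, the last condition in \eqref{PARAM} reads $v_{\rm rev}<1$.

We shall use the notations
\[
\gamma:=\frac1\alpha,\qquad G:=g+\kappa a>0,\qquad \smax:=\frac{a-1}{g+\kappa}\qquad\text{and}\qquad v_\infty(s):=\frac{a-gs}{1+\kappa s}.
\]
We have $b(s,v)=(1+\kappa s)(v_\infty(s)-v)$ and
\begin{equation}
v_\infty(y)-v_\infty(s)=\frac{G\,(s-y)}{(1+\kappa y)(1+\kappa s)}.
\label{DIFFV}
\end{equation}
In particular, $v_\infty$ is decreasing, with $v_\infty(0)=a$ and $v_\infty(\smax)=1$.

\subsection{Reduction to a firing map}
\subsubsection{Firing times}\label{S-TIMES}
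Let $I(t):=\exp\int_0^t(1+\kappa s)$. In absence of firing, we have
\begin{equation}
\frac{d}{dt}\big(I(v_i-1)\big)=(g+\kappa)\,I\,(\smax-s).
\label{THRESH}
\end{equation}
If the jump rules are ignored, then $s$ decays to $0$. The right hand side of \eqref{THRESH} changes sign at most once, from negative to positive, and it eventually exceeds $\frac{a-1}2$. Hence the largest potential takes the value $1$ at exactly one instant. At this instant we have $s<\smax$, so the crossing is transversal. The waiting time until the next firing is therefore a smooth function of $s$ and of the largest potential. By \eqref{THRESH}, it is uniformly bounded when these two quantities are bounded.

Each firing requires $s(t^-)<\smax$ and increases $s$ by at least $1$. Thus the firing times cannot accumulate, and every initial condition generates a unique global trajectory, with infinitely many firings.

\subsubsection{Cyclic order of the neurons}
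Two potentials that are equal at some instant remain equal afterwards. We say that a trajectory is {\bf cluster-free} if its potentials are pairwise distinct at all times. Let $\Delta:=\max_iv_i-\min_iv_i$.
\begin{Claim}
In every trajectory, we have $\Delta(t)<1$ for all $t$ large enough. If $\Delta(0)<1$ and the initial potentials are pairwise distinct, then the trajectory is cluster-free, and each firing turns the largest potential into the smallest one.
\label{ORDER}
\end{Claim}
\begin{proof}
Between firings, the differences $v_i-v_j$ keep their signs and decay at rate $1+\kappa s\geq1$. Immediately before a firing, the potentials lie in $[1-\Delta,1]$. If $\Delta\geq1$, this interval contains $0$ and the reset does not increase $\Delta$. Hence $\Delta$ eventually drops below $1$. If $\Delta<1$, all potentials are positive before the firing. After it, they lie in $[0,1)$, so that $\Delta<1$ still holds, and those that have been reset are strictly below the others.
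\end{proof}

\subsubsection{Integration between two firings}
We use $s$ as the integration variable. For $s>0$, let
\[
x(s):=s^{-\gamma}e^{-\gamma\kappa s}\quad\text{and}\quad w(s):=\frac{x(s)}s,\quad\text{so that}\quad x'(s)=-\gamma(1+\kappa s)w(s).
\]
For $0<r<s$, the mass and the mean of the interval $[r,s]$ for the weight $w$ are denoted by
\[
w[r,s]:=\int_r^sw(\sigma)d\sigma\quad\text{and}\quad M(r,s):=\frac1{w[r,s]}\int_r^s\sigma w(\sigma)d\sigma.
\]
Since $(1+\kappa\sigma)$ and $(1+\kappa\sigma)v_\infty(\sigma)$ are affine in $\sigma$, we have
\begin{equation}
x(r)-x(s)=\gamma\big(1+\kappa M(r,s)\big)w[r,s]\quad\text{and}\quad \int_r^sv_\infty|x'|=\big(x(r)-x(s)\big)\,v_\infty(M(r,s)).
\label{MEANS}
\end{equation}
Between firings, $x(s(t))$ is proportional to $I(t)$, hence $d(xv_i)=v_\infty\,dx$. Therefore, while the synaptic variable decays from $S$ to $r$, each potential undergoes the affine transformation
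\begin{equation}
v\mapsto qv+(1-q)\,v_\infty(M(r,S))\quad\text{where}\quad q=\frac{x(S)}{x(r)}\in(0,1).
\label{AFFINE}
\end{equation}

In a regular train of single spikes, $s$ repeatedly decays from some $p>1$ to $p-1$. The following functions of $p\in(1,+\infty)$ describe this situation:
\[
m(p):=M(p-1,p),\quad E(p):=v_\infty(m(p)),\quad Q(p):=\frac{x(p)}{x(p-1)},\quad \omega(p):=x(p-1)-x(p).
\]
Both partial derivatives of $M$ are positive, so $m'>0$. Moreover, $m(p)>p-1$, and $m(1^+)=0$ because $w$ is not integrable at $0$. Thus $m$ is a diffeomorphism from $(1,+\infty)$ onto $(0,+\infty)$. Let $\pmax:=m^{-1}(\smax)$. Using that $Q(p)=(1-\frac1p)^\gamma e^{-\gamma\kappa}$ and that $|x'|$ is strictly decreasing, we obtain
\begin{equation}
E'<0,\quad Q'>0,\quad \omega'<0,\quad E(1^+)=a,\quad E(\pmax)=1\quad\text{and}\quad Q(1^+)=0.
\label{MONOT}
\end{equation}

\subsubsection{Firing map and splay state}
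Following \cite{MS90,ZLPT07}, we record the state immediately after each firing and we label the potentials in decreasing order. By Claim \ref{ORDER}, in a cluster-free trajectory, these states eventually belong to the open set
\[
\Sigma:=\left\{z=(\mathbf v,S)\in\R^{N-1}\times\R\ :\ 1>v_1>\cdots>v_{N-1}>0,\ S>1\right\},
\]
where $S$ is the value of the synaptic variable. We always set $v_0=1$ (the threshold) and $v_N=0$ (the neuron that has just fired).

The {\bf firing map} $F:\Sigma\to\Sigma$ sends $(\mathbf v,S)$ to the state $(\bar{\mathbf v},\bar S)$ after the next firing. It is smooth. By \eqref{AFFINE}, it is given by
\begin{equation}
\bar v_{i-1}=qv_i+(1-q)E(P),\quad\forall i\in\{1,\cdots,N\},
\label{FMAP}
\end{equation}
where
\begin{equation}
q=\frac{x(S)}{x(\bar S-1)}\quad\text{and}\quad P=m^{-1}\big(M(\bar S-1,S)\big).
\label{DEFP}
\end{equation}
Here $\bar S$ is the unique number in $(1,S+1)$ for which the equation $i=1$ holds with $\bar v_0=1$. This equation can be written as
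\begin{equation}
q(1-v_1)=(1-q)(E(P)-1).
\label{FIRST}
\end{equation}
It shows that $E(P)>1$, that is, $P\in(1,\pmax)$. In addition, the monotonicity of $M$ implies that $P$ lies between $S$ and $\bar S$.

At a fixed point of $F$, we have $P=S$ and $q=Q(S)$. Hence the fixed points are the solutions of
\begin{equation}
v_i=E(S)\left(1-Q(S)^{N-i}\right),\quad\forall i\in\{0,\cdots,N\}.
\label{FIXED}
\end{equation}
The equation $i=0$ reads $\Theta(S)=0$, where
\[
\Theta:=E-\frac1{1-Q^N}.
\]
By \eqref{MONOT}, we have $\Theta'<0$, $\Theta(1^+)>0$ and $\Theta(\pmax)<0$. Therefore $F$ has a unique fixed point $z_*=(\mathbf v_*,S_*)$, and $S_*\in(1,\pmax)$. The corresponding periodic orbit is the {\bf splay state}. In this orbit, the neurons fire in turn at intervals $h_*=\gamma\log\frac{S_*}{S_*-1}$.

\section{Global stability of the splay state}\label{S-SPLAY}
We say that a trajectory converges to the splay state if its ordered states after the firings converge to $z_*$. The main result of the paper is the following one.
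\begin{Thm}
For every $N\geq2$ and all parameters that satisfy \eqref{PARAM}, there exists $\theta\in(0,1)$ with the following properties.

\noindent
(i) For every compact set $K\subset\Sigma$, there exists $C>0$ such that
\[
\|F^n(z)-z_*\|\leq C\theta^n\|z-z_*\|,\quad\forall z\in K,\ n\geq0.
\]

\noindent
(ii) A trajectory of \eqref{EQV}-\eqref{EQS} converges to the splay state if and only if it is cluster-free. In this case, its firing times satisfy $t_n=t_\infty+nh_*+{\cal O}(\theta^n)$ for some $t_\infty\in\R$. This holds in particular for every $s(0)\geq0$ and all pairwise distinct initial potentials in $[0,1)$.
\label{MAIN}
\end{Thm}
As a consequence, every other periodic orbit contains neurons with equal potentials. Each of its points is a limit of initial conditions that converge to the splay state, so none of these orbits is stable. Notice also that a population made of at least two clusters of the same size $k$ obeys the same equations, after replacing $(s,g,\kappa)$ by $(s/k,kg,k\kappa)$. The theorem then describes the motion of the clusters.

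The proof occupies the next four subsections.

\subsection{A balance law for the gaps}
The gaps $v_{i-1}-v_i$ all shrink by the same factor between firings. A gap is stretched when it passes through the threshold, by a factor that depends on the common variable during the passage. For infinitesimal gaps, this type of computation is the usual test for the stability of a cluster \cite{vV96,OTP14,FT24}. We need its version for finite gaps. Given $u>1$, let
\[
T(u):=\log\frac u{u-1}\quad\text{and}\quad H(\mathbf v,u):=\sum_{i=1}^N\log\frac{u-v_i}{v_{i-1}-v_i}.
\]
The function $T$ is decreasing. Each term of $H$ is positive and increases with $u$.
\begin{Claim}
Let $(\mathbf v,S)\in\Sigma$, $u>1$ and $\hat u:=qu+(1-q)E(P)$. Then $\hat u>1$ and
\[
H(\bar{\mathbf v},\hat u)=H(\mathbf v,u)+T(\hat u)-T(E(P)).
\]
\label{BALANCE}
\end{Claim}
\begin{proof}
By \eqref{FMAP}, we have $\hat u-\bar v_{i-1}=q(u-v_i)$ for all $i\in\{1,\cdots,N\}$. Since $\bar v_0=1$ and $\bar v_N=0$, this gives $\hat u>1$ and
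\[
\prod_{i=1}^N(\hat u-\bar v_i)=\frac{\hat u}{\hat u-1}\,q^N\prod_{i=1}^N(u-v_i).
\]
Similarly, we have $\bar v_{i-1}-\bar v_i=q(v_i-v_{i+1})$ for $i\in\{1,\cdots,N-1\}$. By \eqref{FIRST}, the last gap is
\[
\bar v_{N-1}-\bar v_N=(1-q)E(P)=\frac{E(P)}{E(P)-1}\,q(v_0-v_1).
\]
The identity follows by taking logarithms.
\end{proof}

One can think of $u$ as the potential of a fictitious neuron that receives the common input and is never reset. We would like $T(\hat u)$ to be smaller than $T(E(P))$ on average. The function $T$ is convex, and $\hat u$ is a moving average of the past values of $E(P)$. This is not enough, because the weights of that average depend on the trajectory. We shall bound $\hat u$ from below by another average, for which a convexity inequality does hold up to a telescopic term.

\subsection{An auxiliary variable and a comparison principle}
All integrals below are oriented. We repeatedly use that, if $f$ is non-decreasing and $\Lambda$ is smooth and increasing, then
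\begin{equation}
f(p_1)\big(\Lambda(p_2)-\Lambda(p_1)\big)\leq\int_{p_1}^{p_2}f\,d\Lambda\leq f(p_2)\big(\Lambda(p_2)-\Lambda(p_1)\big),
\label{ORIENT}
\end{equation}
whatever the order of $p_1$ and $p_2$. Let $D$ and $\Omega$ be functions on $(1,+\infty)$ such that
\[
D'=x\,|E'|\quad\text{and}\quad\Omega'=\omega\,|E'|.
\]
They are smooth and increasing, and we have $(D+\Omega)'=D'/Q$. The next inequality is the only place where Appendix \ref{A-MEANS} is needed.
\begin{Lem}
Let $S>1$ and $\bar S\in(1,S+1)$, and let $P$ be given by \eqref{DEFP}. Then
\[
\int_{\bar S}^S\big(E(s)-v_\infty(s)\big)|x'(s)|ds\leq\Omega(P)-\Omega(\bar S).
\]
\label{KEY}
\end{Lem}
\begin{proof}
Fix $r=\bar S-1$. For $s$ between $\bar S$ and $S$, let $y=y(s):=M(r,s)$ and $p=p(s):=m^{-1}(y)$. We have $p(\bar S)=\bar S$ and $p(S)=P$. Differentiating the second identity in \eqref{MEANS}, we obtain
\[
\frac d{ds}\Omega(p)=-\omega(p)\frac d{ds}v_\infty(y)=\frac{\omega(p)}{x(r)-x(s)}\big(v_\infty(y)-v_\infty(s)\big)|x'(s)|.
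\]
The intervals $[p-1,p]$ and $[r,s]$ have the same mean $y$. By the first identity in \eqref{MEANS}, the last fraction is equal to $w[p-1,p]/w[r,s]$. Using \eqref{DIFFV}, we get
\[
\frac d{ds}\Omega(p)-\big(E(s)-v_\infty(s)\big)|x'(s)|=\frac{G|x'(s)|}{1+\kappa s}\left(\frac{w[p-1,p]}{w[r,s]}\,\frac{s-y}{1+\kappa y}-\frac{s-m(s)}{1+\kappa m(s)}\right).
\]
It suffices to show that the large parenthesis is non-negative for $s\geq\bar S$ and non-positive for $s\leq\bar S$.

If $s\geq\bar S$, then $r\leq s-1$. Hence $y\leq m(s)$ and $p\leq s$. Items {\sl (ii)} and {\sl (i)} of Lemma \ref{WEIGHT} successively give
\[
\frac{w[p-1,p]}{w[r,s]}(s-y)\geq p-y=p-m(p)\geq s-m(s).
\]
All these quantities are positive and $1+\kappa y\leq1+\kappa m(s)$, so the parenthesis is non-negative. If $s\leq\bar S$, then $y\geq m(s)$ and $p\geq s$. The same lemma gives the reverse inequalities, and the parenthesis is non-positive.
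\end{proof}

We now add to the state an {\bf auxiliary variable} $X\in(1,\pmax)$, which does not act on $(\mathbf v,S)$. Its next value $\bar X$ is defined by the equation
\begin{equation}
D(\bar X)-D(X)=\Omega(P)-\Omega(\bar X).
\label{SCHEME}
\end{equation}
Since $D'$ and $\Omega'$ are positive, this equation has a unique solution. The solution lies between $X$ and $P$, and it is a smooth function of them. We thus obtain a smooth map
\[
\widetilde F:(\mathbf v,S,X)\mapsto(\bar{\mathbf v},\bar S,\bar X)\quad\text{of the open set}\quad\widetilde\Sigma:=\Sigma\times(1,\pmax)
\]
into itself, with fixed point $Z_*:=(\mathbf v_*,S_*,S_*)$. Let also
\[
u(S,X):=E(S)-\frac{D(X)-D(S)}{x(S)}.
\]
Since $x$ is decreasing, we have
\begin{equation}
u(S,X)-E(X)=\int_S^X\left(1-\frac{x(p)}{x(S)}\right)|E'(p)|dp\geq0,
\label{UABOVE}
\end{equation}
and in particular $u(S,X)>1$. The following comparison principle is the main step of the proof.
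\begin{Pro}
For every $(\mathbf v,S,X)\in\widetilde\Sigma$, we have $q\,u(S,X)+(1-q)E(P)\geq u(\bar S,\bar X)$.
\label{COMPARE}
\end{Pro}
\begin{proof}
Let $\hat u$ be the left hand side and let $r=\bar S-1$. Applying \eqref{MEANS} to the intervals $[r,S]$ and $[r,\bar S]$, we get
\begin{align*}
x(r)\hat u&=x(S)E(S)+D(S)-D(X)+\int_r^Sv_\infty|x'|,\\
x(r)E(\bar S)&=x(\bar S)E(\bar S)+\int_r^{\bar S}v_\infty|x'|.
\end{align*}
We subtract these equations and we use that $(xE+D)'=-E|x'|$. This gives
\[
x(r)\big(E(\bar S)-\hat u\big)=D(X)-D(\bar S)+\int_{\bar S}^S(E-v_\infty)|x'|.
\]
By Lemma \ref{KEY}, then \eqref{SCHEME}, and finally \eqref{ORIENT} with $f=-1/Q$, we obtain
\begin{align*}
x(r)\big(E(\bar S)-\hat u\big)&\leq D(X)+\Omega(P)-(D+\Omega)(\bar S)\\
&=(D+\Omega)(\bar X)-(D+\Omega)(\bar S)=\int_{\bar S}^{\bar X}\frac{dD}Q\leq\frac{D(\bar X)-D(\bar S)}{Q(\bar S)}.
\end{align*}
Since $x(r)Q(\bar S)=x(\bar S)$, this is the desired inequality.
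\end{proof}

\subsection{The Lyapunov function}
On the interval $(1,\pmax)$, let
\[
\psi:=T\circ E\quad\text{and}\quad\chi:=\frac1{\omega E(E-1)},\quad\text{so that}\quad\psi'=\chi\,\Omega'.
\]
The three factors $\omega$, $E$ and $E-1$ are positive and have negative derivatives. Hence $\chi'>0$. Moreover, $\psi$ increases from $T(a)$ to $+\infty$. Therefore the function
\[
V(X):=\int_1^X\chi\,dD=\int_1^X\frac Q{1-Q}\,d\psi
\]
is finite and positive, and it tends to $+\infty$ as $X\to\pmax$. The {\bf Lyapunov function} is the smooth positive function on $\widetilde\Sigma$ defined by
\[
L(\mathbf v,S,X):=H\big(\mathbf v,u(S,X)\big)+V(X).
\]
\begin{Pro}
We have $L\circ\widetilde F\leq L$ on $\widetilde\Sigma$. Moreover, for every compact subset of $\widetilde\Sigma$, there exists $c>0$ such that, on this subset,
\[
L-L\circ\widetilde F\geq c\left(|\bar S-\bar X|+|P-\bar X|\right)^2.
\]
\label{LYAP}
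\end{Pro}
\begin{proof}
Let $u=u(S,X)$, $\bar u=u(\bar S,\bar X)$ and $\hat u=qu+(1-q)E(P)$. Proposition \ref{COMPARE} states that $\bar u\leq\hat u$. Together with Claim \ref{BALANCE}, this yields
\[
H(\bar{\mathbf v},\bar u)-H(\mathbf v,u)\leq T(\hat u)-\psi(P)\leq T(\bar u)-\psi(P)=\psi(\bar X)-\psi(P)-R_1,
\]
where $R_1:=T(E(\bar X))-T(\bar u)$. By \eqref{UABOVE}, we have $R_1\geq0$.

Equation \eqref{SCHEME} has the form of an implicit upwind scheme for a conservation law, and the next step is the usual entropy inequality for monotone schemes (compare \cite{CM80}). By \eqref{ORIENT} and \eqref{SCHEME}, we have
\[
V(\bar X)-V(X)\leq\chi(\bar X)\big(D(\bar X)-D(X)\big)=\chi(\bar X)\big(\Omega(P)-\Omega(\bar X)\big)=\psi(P)-\psi(\bar X)-R_2,
\]
where
\[
R_2:=\int_{\bar X}^P\big(\chi-\chi(\bar X)\big)d\Omega\geq0.
\]
Adding the two estimates, we get $L-L\circ\widetilde F\geq R_1+R_2$.

Assume now that $(\mathbf v,S,X)$ ranges in a compact set. By continuity, $P$ and $\bar X$ stay in a compact subset of $(1,\pmax)$, and $\bar S$ and $\bar u$ stay in a compact subset of $(1,+\infty)$. The derivatives $x'$, $E'$, $T'$, $\chi'$ and $\Omega'$ are continuous and do not vanish. Hence $R_1\geq c'(\bar S-\bar X)^2$ by \eqref{UABOVE}, and $R_2\geq c'(P-\bar X)^2$, for some $c'>0$.
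\end{proof}

\subsection{Proof of Theorem \ref{MAIN}}
Let $\widetilde K\subset\widetilde\Sigma$ be compact. Given $Z_0\in\widetilde K$, write $Z_n=(\mathbf v^n,S_n,X_n)=\widetilde F^n(Z_0)$ and $L_n=L(Z_n)$. Let $q_n$ and $P_n$ be the quantities \eqref{DEFP} for the step from $Z_n$ to $Z_{n+1}$. The constants below may depend on $\widetilde K$, on $N$ and on the parameters. They depend neither on $Z_0$ nor on $n$.

\paragraph{The orbits stay in a compact set.} By Proposition \ref{LYAP}, we have $L_n\leq L^\sharp:=\max_{\widetilde K}L$. All terms in $L$ are positive, so each of them is at most $L^\sharp$. The bound on $V(X_n)$ gives $X_n\leq p^\sharp$ for some $p^\sharp<\pmax$. By \eqref{UABOVE}, we then have $u(S_n,X_n)-1\geq\eta:=E(p^\sharp)-1>0$. The bounds on the terms of $H$ now give
\[
v^n_{i-1}-v^n_i\geq\eta e^{-L^\sharp},\quad\forall i\in\{1,\cdots,N\}.
\]
From Section \ref{S-TIMES}, we have $S_n<\smax+1$ for $n\geq1$, and the times between firings are bounded by some $h^\sharp$. Thus $S_n\geq1+e^{-\alpha h^\sharp}$ for $n\geq1$. Finally, $P_n$ lies between $S_n$ and $S_{n+1}$, and $X_{n+1}$ lies between $X_n$ and $P_n$. Hence $X_n$ is also bounded away from $1$. Altogether, the points $Z_n$ belong to a fixed compact subset of $\widetilde\Sigma$.

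\paragraph{The decay of $L$ controls the distance to the fixed point.} Let
\[
\delta_n:=|S_{n+1}-X_{n+1}|+|P_n-X_{n+1}|\quad\text{and, for $n\geq N+1$,}\quad\epsilon_n:=\sum_{k=n-N-1}^{n-1}\delta_k.
\]
Equation \eqref{SCHEME} implies $X_{k+1}-X_k={\cal O}(\delta_k)$. Hence $S_{k+1}-S_k={\cal O}(\delta_{k-1}+\delta_k)$ for $k\geq1$. It follows that $X_n$ and $S_{n-N},\cdots,S_{n-1}$ all lie within ${\cal O}(\epsilon_n)$ of $S_n$. Therefore
\[
q_k=Q(S_n)+{\cal O}(\epsilon_n)\quad\text{and}\quad E(P_k)=E(S_n)+{\cal O}(\epsilon_n),\quad\forall k\in\{n-N,\cdots,n-1\}.
\]
The coordinate $v_i^n$ results from $N-i$ applications of \eqref{FMAP} to $v_N^{n-N+i}=0$. Consequently,
\[
v_i^n=E(S_n)\left(1-Q(S_n)^{N-i}\right)+{\cal O}(\epsilon_n),\quad\forall i\in\{0,\cdots,N\}.
\]
For $i=0$, this gives $\Theta(S_n)={\cal O}(\epsilon_n)$. Since $\Theta'<0$, we get $S_n-S_*={\cal O}(\epsilon_n)$. Comparing with \eqref{FIXED}, we conclude that $Z_n-Z_*={\cal O}(\epsilon_n)$. Proposition \ref{LYAP} states that $c\delta_k^2\leq L_k-L_{k+1}$, so we have proved that
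\begin{equation}
\|Z_n-Z_*\|^2\leq C_1\left(L_{n-N-1}-L_n\right),\quad\forall n\geq N+1.
\label{OBSERVE}
\end{equation}
The sequence $L_n$ is positive and non-increasing. Hence the right hand side tends to $0$, and $Z_n\to Z_*$.

\paragraph{Exponential rate.} Since $\widetilde K$ is arbitrary, every orbit in $\widetilde\Sigma$ converges to $Z_*$. Thus the smooth function $L$ attains its minimum over the open set $\widetilde\Sigma$ at $Z_*$, and its gradient vanishes there. It follows that
\[
0\leq\ell_n:=L_n-L(Z_*)\leq C_2\|Z_n-Z_*\|^2.
\]
Together with \eqref{OBSERVE}, this gives
\[
\ell_n\leq\frac{C_1C_2}{1+C_1C_2}\,\ell_{n-N-1}\quad\text{and}\quad\|Z_n-Z_*\|^2\leq C_1\ell_{n-N-1},\quad\forall n\geq N+1.
\]
Hence $\|Z_n-Z_*\|\leq C\theta^n\|Z_0-Z_*\|$ for $n\geq N+1$, with some $\theta\in(0,1)$. Since $\widetilde F$ is smooth, the same estimate holds for $n\leq N$ after increasing $C$.

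The choice $\widetilde K=K\times\{S_*\}$ proves item {\sl (i)} with a rate that may depend on $K$. Fix a compact neighbourhood $K_0\subset\Sigma$ of $z_*$. Any compact $K$ is mapped into $K_0$ by some iterate of $F$, so the rate obtained for $K_0$ is valid for every $K$.

For item {\sl (ii)}, a cluster-free trajectory enters $\Sigma$, and so it converges by item {\sl (i)}. Its firing times satisfy
\[
t_{n+1}-t_n=\gamma\log\frac{S_n}{S_{n+1}-1}=h_*+{\cal O}(\theta^n),
\]
which gives the expansion of $t_n$. Conversely, a trajectory with two equal potentials cannot converge to $z_*$, whose potentials are distinct. The last assertion follows from Claim \ref{ORDER}. \hfill$\Box$

\section{Convergence to the asynchronous state in infinite populations}\label{S-MF}
For an infinite population, the function $H$ has a continuous analogue, which is a relative entropy. Relative entropies are a classical tool for linear population equations, including the uncoupled noisy LIF equation \cite{MMP05,CCP11}. In the present setting, the contribution of the coupling can be computed exactly. It is the sum of a time derivative and of terms with the right sign.

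\subsection{The transport equation and its solutions}
Rescale $s$ so that each spike increments it by $\frac1N$, and keep the notations $g$ and $\kappa$ for the rescaled coefficients. The standard model for $N=\infty$ \cite{AvV93,OTP14,NC26} is the following system for the probability density $f(t,\cdot)$ of the potentials in $[0,1]$ and the firing rate $\nu(t)$:
\begin{equation}
\partial_tf+\partial_v\big(b(s,v)f\big)=0,\qquad b(s,0)f(t,0)=b(s,1)f(t,1)=\nu(t),\qquad\dot s=-\alpha s+\nu.
\label{PDE}
\end{equation}
We consider initial data that consist of a bounded probability density $f_0$ and a number $s_0\in[0,\smax)$. The condition on $s_0$ means that the initial velocity is positive on $[0,1]$.

The solutions are understood along the characteristics. With $I$ as in Section \ref{S-TIMES}, let
\[
A(t):=\int_0^tI\,b(s,1)\quad\text{and}\quad B(t):=1+\int_0^tI\,b(s,0)=A(t)+I(t).
\]
The quantity $\xi=B-Iv$ is constant along the solutions of $\dot v=b(s,v)$. It ranges over $[A,B]$ when $v$ ranges over $[0,1]$. Accordingly, a {\bf solution} of \eqref{PDE} consists of a continuous function $s:[0,+\infty)\to[0,\smax)$ and of the density
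\[
f(t,v)=I(t)\,k\big(B(t)-I(t)v\big),
\]
where $k\geq0$ is locally bounded, $k(\xi)=f_0(1-\xi)$ on $[0,1]$, and $\Gamma(\xi):=\int_0^\xi k$ satisfies
\begin{equation}
\Gamma(B(t))=\Gamma(A(t))+1\quad\text{and}\quad s(t)=s_0+\Gamma(A(t))-\alpha\int_0^ts.
\label{MILD}
\end{equation}
The firing rate is then $\nu=\dot A\,k(A)=\dot B\,k(B)$ almost everywhere.

Every initial datum has a unique global solution, by the method of steps. Indeed, assume that the solution is known up to a time $t_0$, so that $\Gamma$ is known and Lipschitz on $[0,B(t_0)]$. As long as $A\leq B(t_0)$, the second equation in \eqref{MILD} shows that $(I,A,\int_0^ts)$ solves an ordinary differential equation with locally Lipschitz right hand side. While $s\in[0,\smax)$, we have $-\alpha s\leq\dot s\leq C(\smax-s)$ on bounded time intervals, because $b(s,1)=(g+\kappa)(\smax-s)$. Hence $s$ cannot leave $[0,\smax)$, and $\dot A$ and $\dot B$ are positive. The first equation in \eqref{MILD} then extends $\Gamma$ as a non-decreasing locally Lipschitz function. Such a step lasts for the time that a characteristic needs to cross $[0,1]$. This time is at least $1/b_{\max}$, where $b_{\max}$ is the maximum of $b$ on $[0,\smax]\times[0,1]$.

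For $s\in[0,\smax)$, let
\[
\varphi(s):=T(v_\infty(s))=\log\frac{b(s,0)}{b(s,1)},\quad\text{so that}\quad\varphi'(s)=\frac G{b(s,0)\,b(s,1)}>0.
\]
The function $s\mapsto\frac{\alpha s\varphi(s)}{1+\kappa s}$ increases from $0$ to $+\infty$. Therefore \eqref{PDE} has a unique stationary solution, the {\bf asynchronous state}, given by
\begin{equation}
\frac{\alpha s_*\varphi(s_*)}{1+\kappa s_*}=1\quad\text{and}\quad f_*(v)=\frac{\alpha s_*}{b(s_*,v)}.
\label{ASYNC}
\end{equation}
\begin{Thm}
Assume that \eqref{PARAM} holds. For every bounded probability density $f_0$ on $[0,1]$ and every $s_0\in[0,\smax)$, the solution of \eqref{PDE} satisfies
\[
s(t)\to s_*\quad\text{and}\quad f(t,\cdot)\to f_*\ \text{weakly in}\ L^1(0,1),\quad\text{as}\ t\to+\infty.
\]
\label{MEANFIELD}
\end{Thm}

\subsection{Proof of Theorem \ref{MEANFIELD}}
\paragraph{Entropy balance.} Let $y$ be the solution of
\[
\dot y=(1+\kappa y)(s-y),\quad y(0)=s_0.
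\]
It stays in $[0,\smax)$. By \eqref{DIFFV}, the function $u:=v_\infty(y)>1$ solves $\dot u=b(s,u)$. It is again the potential of a neuron that is never reset. In particular, $\xi_0:=B-Iu$ is constant and we have $I(u-v)=\xi-\xi_0$. With the convention $0\log0=0$, let
\[
{\cal H}(t):=\int_0^1f\log\big((u-v)f\big)dv=\int_{A(t)}^{B(t)}k\log\big((\xi-\xi_0)k\big)d\xi.
\]
This function is locally Lipschitz. We have $\frac{B-\xi_0}{A-\xi_0}=\frac u{u-1}=e^{\varphi(y)}$, and $k(B)=e^{-\varphi(s)}k(A)$ almost everywhere. Therefore, for almost every $t$,
\[
\dot{\cal H}=\nu\big(\varphi(y)-\varphi(s)\big)=-(\dot s+\alpha s)\big(\varphi(s)-\varphi(y)\big).
\]
Consider the functional
\[
{\cal L}:={\cal H}+\int_y^s\big(\varphi(\sigma)-\varphi(y)\big)d\sigma+\alpha\int_0^y\frac{\sigma\varphi'(\sigma)}{1+\kappa\sigma}d\sigma,
\]
in which both integrals are non-negative. The terms in $\dot s$ cancel in its derivative. With $\Phi(\sigma):=\sigma\varphi(\sigma)$, we are left with
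\[
\dot{\cal L}=-(1+\kappa y)\varphi'(y)(s-y)^2-\alpha\big(\Phi(s)-\Phi(y)-\Phi'(y)(s-y)\big).
\]
The function $\Phi$ is convex on $[0,\smax)$. Indeed, $\sigma\Phi''(\sigma)$ is the derivative of
\[
\sigma^2\varphi'(\sigma)=G\,\frac\sigma{a-g\sigma}\,\frac\sigma{a-1-(g+\kappa)\sigma},
\]
and both fractions are non-negative and increasing. Consequently,
\begin{equation}
\dot{\cal L}\leq-\varphi'(y)(s-y)^2.
\label{DISSIP}
\end{equation}

\paragraph{Uniform bounds.} Jensen's inequality gives ${\cal H}\geq-\log\int_0^1\frac{dv}{u-v}=-\log\varphi(y)$. The last term of ${\cal L}$ is at least $c\varphi(y)-C$ for some constants $c,C>0$. Hence
\[
c\varphi(y)-\log\varphi(y)-C\leq{\cal L}(t)\leq{\cal L}(0).
\]
It follows that ${\cal L}$ is bounded from below and that $y(t)\leq y^\sharp$ for some $y^\sharp<\smax$. By \eqref{DISSIP}, we get $\int_0^{+\infty}(s-y)^2dt<+\infty$. We also have
\[
\int_0^1f\log f\,dv\leq{\cal L}(0)-\log\big(v_\infty(y^\sharp)-1\big),
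\]
so the family $\{f(t,\cdot)\}_{t\geq0}$ is uniformly integrable.

For $0<\delta\leq1/b_{\max}$, the mass that fires during $[t,t+\delta]$ satisfies
\[
\int_t^{t+\delta}\nu\leq\int_{1-b_{\max}\delta}^1f(t,v)dv.
\]
The right hand side tends to $0$ with $\delta$, uniformly in $t$. Hence $s$ is uniformly continuous. So is $y$, which has a bounded derivative. A uniformly continuous and square integrable function tends to $0$ at infinity. Thus $s-y\to0$, and then $\dot y\to0$.

\paragraph{Identification of the limit.} Consider any sequence $t_j\to+\infty$ along which $y(t_j)$ converges, say to $\bar y\in[0,y^\sharp]$. Then $s(t_j-\tau)\to\bar y$ uniformly for $\tau$ in bounded intervals. The last equation in \eqref{PDE} yields
\[
\int_{t_j-\tau}^{t_j}\nu\to\alpha\bar y\tau.
\]
Let $\zeta_j(\tau)$ be the position at time $t_j$ of the characteristic that leaves $0$ at time $t_j-\tau$. We have
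\[
\zeta_j(\tau)\to\zeta(\tau):=v_\infty(\bar y)\left(1-e^{-(1+\kappa\bar y)\tau}\right).
\]
The function $\zeta$ increases and reaches $1$ at $\bar\tau:=\frac{\varphi(\bar y)}{1+\kappa\bar y}$. For $\tau<\bar\tau$ and $j$ large, we have $\zeta_j(\tau)<1$, and the mass of $[0,\zeta_j(\tau)]$ at time $t_j$ is $\Gamma(B(t_j))-\Gamma(B(t_j-\tau))=\int_{t_j-\tau}^{t_j}\nu$. By uniform integrability, we obtain
\begin{equation}
\int_0^{\zeta(\tau)}f(t_j,v)dv\to\alpha\bar y\tau,
\label{CDF}
\end{equation}
first for $\tau<\bar\tau$ and then also for $\tau=\bar\tau$. The latter case gives $\alpha\bar y\bar\tau=1$, so $\bar y=s_*$ by \eqref{ASYNC}.

Thus $y(t)$ and $s(t)$ tend to $s_*$, and \eqref{CDF} holds along every sequence $t_j\to+\infty$. Its right hand side is equal to $\int_0^{\zeta(\tau)}f_*$. Hence the distribution function of $f(t,\cdot)$ converges pointwise to that of $f_*$. Together with uniform integrability, this implies weak convergence in $L^1(0,1)$. \hfill$\Box$

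\section{Concluding remarks}
We have shown that inhibition through an exponential synapse leaves only one stable firing pattern to a population of identical LIF neurons. The splay state undergoes no bifurcation in the whole range \eqref{PARAM}, and no periodic, quasi-periodic or chaotic regime with distinct potentials coexists with it.

In finite and in infinite populations, the mechanism is the same. A neuron without reset provides a reference, with respect to which the gaps do not change between firings. At the threshold, the gaps are stretched according to the recent inhibition, while the distances to the reference are stretched according to a filtered version of it. The comparison of these two effects has a sign, up to a telescopic term.

The shape of the pulse cannot be arbitrary. For pulses with a finite rise time, linear analysis shows that inhibition can destabilize the splay state \cite{vV96,OPT12}, so Theorem \ref{MAIN} does not extend to them as it stands. Our arguments also leave open the dynamics inside the invariant subspaces of clusters with unequal sizes, and the question of a rate in Theorem \ref{MEANFIELD}. On the other hand, Claim \ref{BALANCE} only uses that all potentials undergo the same affine map between firings. It could therefore be a starting point for the global analysis of other synaptic models, in particular of the partial synchrony in \cite{vV96}.

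\appendix
\section{Two monotonicity properties of the weighted mean}\label{A-MEANS}
The weight $w(s)=s^{-\gamma-1}e^{-\gamma\kappa s}$ is strictly decreasing and is not integrable at $0$. Its logarithm is convex. The function $1/w$ is also convex, as a product of positive, non-decreasing and convex functions. These are the only properties used below.
\begin{Lem}
(i) The function $p\mapsto p-m(p)$ is non-increasing on $(1,+\infty)$.

\noindent
(ii) If $M(r_1,s_1)=M(r_2,s_2)=y$ and $s_1\leq s_2$, then
\[
\frac{s_1-y}{w[r_1,s_1]}\leq\frac{s_2-y}{w[r_2,s_2]}.
\]
\label{WEIGHT}
\end{Lem}
\begin{proof}
{\sl (i)} The quantity $p-m(p)$ is the expectation of $t\in[0,1]$ for the probability density proportional to $w(p-t)$. Its derivative with respect to $p$ is the covariance of $t$ and $(\log w)'(p-t)$ for this density. The second function is non-increasing in $t$, so the covariance is non-positive.
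\medskip

\noindent
{\sl (ii)} Fix $y>0$. Since $w$ is not integrable at $0$, for every $s>y$ there is a unique $r=r(s)\in(0,y)$ such that $\int_r^s(\sigma-y)w(\sigma)d\sigma=0$. The function $r(s)$ is smooth and satisfies $(y-r)w(r)r'=-(s-y)w(s)$. Hence
\[
\frac d{ds}w[r(s),s]=w(s)\frac{s-r}{y-r}.
\]
Therefore the derivative of $(s-y)/w[r(s),s]$ is non-negative if and only if
\begin{equation}
(y-r)\,w[r,s]\geq(s-y)(s-r)\,w(s).
\label{GOAL}
\end{equation}
For $t\in[0,1]$, let $\rho(t):=w(s-t(s-r))/w(s)$. Its first two moments satisfy
\[
\mu_0:=\int_0^1\rho=\frac{w[r,s]}{(s-r)w(s)}>1\quad\text{and}\quad\mu_1:=\int_0^1t\rho=\mu_0\,\frac{s-y}{s-r}.
\]
In these terms, \eqref{GOAL} reads $\mu_1(1+\mu_0)\leq\mu_0^2$.

We compare $\rho$ with $\rho_c(t):=\frac1{1-ct}$ by the classical single crossing argument \cite{KN63}. Since $\mu_0>1$, there exists $c\in(0,1)$ such that $\int_0^1\rho_c=\mu_0$. The function $\frac1\rho-\frac1{\rho_c}$ is convex and vanishes at $0$. Hence there exists $t_0\in[0,1]$ such that $(t-t_0)(\rho(t)-\rho_c(t))\leq0$ on $[0,1]$. We integrate this inequality and we use $\int_0^1(1-ct)\rho_c=1$ to obtain
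\[
\mu_1\leq\int_0^1t\rho_c=\frac{\mu_0-1}c.
\]
Finally, the Cauchy-Schwarz inequality gives $\mu_0^2\leq\int_0^1\rho_c^2=\frac1{1-c}$, that is, $\mu_0^2-1\leq c\mu_0^2$. Therefore
\[
\mu_1(1+\mu_0)\leq\frac{\mu_0^2-1}c\leq\mu_0^2.\qedhere
\]
\end{proof}

\end{document}
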